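\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Ca{\mathcal C}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\LL{\mathfrak L}
\def\D{\mathbb D}
\def\Z{\mathbb Z}
\def\1{{\bf 1}}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Tr{{\rm Tr}}
\def\gen#1{\langle #1\rangle}

\begin{document}

\title[Dimensions less than 3]{Dimensions less than 3 in unitary braided tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all numbers less than 3 which are dimensions of objects in unitary braided tensor categories. They are $\sqrt5$, $\sqrt7$ and the numbers in this range of the form $4\cos(\pi/m)\cos(\pi/n)$ or $1+2\cos(2\pi/n)$. This extends the results of Longo and Rehren on statistical dimensions from index 6 to index 9.
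\end{abstract}
\maketitle

Which real numbers can be the dimension of an object in a unitary braided tensor category? The question comes from low-dimensional quantum field theory. There the superselection sectors with finite statistics form such a category \cite{FRS}, and the square of the statistical dimension is a Jones index \cite{L1}. By Jones' theorem \cite{J}, the dimensions up to 2 form the set
$$J=\{2\cos(\pi/n):\ n\geq 3\}\cup\{2\}.$$
Without a braiding, every number above 2 occurs. Longo \cite{L2} discovered that a unitary braiding forces further gaps, and Rehren \cite{R} showed that only four index values between 4 and 6 are possible. To our knowledge, $\sqrt6$ has remained the limit of the complete list. Results without a braiding cover shorter intervals: dimensions in fusion categories are known up to $76/33$ \cite{CMS}, and standard invariants of subfactors up to index $5\frac14$ \cite{AMP}. Tables of modular data such as \cite{BCPT} provide many examples, but only in bounded rank.

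We answer the question for all dimensions less than 3, that is, for index less than 9. The categories may be degenerate and may have infinitely many simple objects. Put $t_n=1+2\cos(2\pi/n)$ and
$$\Sigma\ =\ \{ab:\ a,b\in J,\ ab<3\}\ \cup\ \{t_n:\ n\geq7\}\ \cup\ \{\sqrt5,\sqrt7\}.$$

\vskip .2cm
\noindent{\bf Main theorem} (see Theorems \ref{main} and \ref{statistics}) (a) A number $d<3$ is the dimension of a nonzero object in a unitary braided tensor category if and only if $d\in\Sigma$. Each of these values is attained by a simple object of a unitary modular category.

(b) Let $X$ be a simple object of dimension $t_n$, where $n\geq9$ and $n\neq10,12,14,18$. Up to a phase and reversal of the braiding, $X$ has the braid statistics of the vector object of $SU(3)_{n-3}$ or of the spin 1 object of $SU(2)_{n-2}$.
\vskip .2cm

In particular, $2\sqrt2$ is the only limit point strictly between 2 and 3. The first ten dimensions above 2 are, to three decimals,
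$$2.236,\ 2.247,\ 2.288,\ 2.414,\ 2.449,\ 2.532,\ 2.548,\ 2.613,\ 2.618,\ 2.646.$$

The proof has two parts. The first is a factorization formula. If the category generated by $X$ receives a braided functor from the adjoint part of a quantum group category, then the dimension of $X$ is an explicit number times the dimension of an object in another unitary braided category. This is a numerical substitute, for degenerate subcategories, for M\"uger's factorization theorem \cite{M2}. It rests on the local induction of \cite{FFRS}.

The second part produces such a functor. Small summands of a tensor square were already exploited in \cite{L2} and \cite{R}. We pass from $X$ to a non-invertible object $U$ of almost minimal dimension in the whole category generated by $X$. After some reductions, $U\otimes U$ has two summands, or three of which one is invertible. So the braiding satisfies a Hecke or a Birman-Murakami-Wenzl relation, and positivity determines its eigenvalues. The functor is then obtained from a skein category modulo negligible morphisms, as in the reconstruction theorems of \cite{KW}, \cite{TW}, \cite{MPS1} and \cite{MW}.

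Section 1 collects background material, and Section 2 proves the factorization formula. Section 3 treats objects whose square has two or three summands. The minimal dimension argument is given in Section 4, and the main theorem is deduced in Section 5.

\section{Unitary braided categories}

\subsection{Notation} A {\it unitary braided category} is a rigid $C^*$-tensor category with simple unit, direct sums and subobjects, and with a unitary braiding $c$. Functors between such categories are unitary and preserve the standard trace $\Tr$. We write $XY$ for $X\otimes Y$, $d_X$ for the dimension, and $\gen X$ for the full rigid subcategory generated by $X$. A category is {\it integral} if all its dimensions are integers. Symmetric categories are integral \cite{DR}.

If $X$ is simple, its twist $\theta_X$ has modulus 1 and
\begin{equation}\label{trace}
\Tr(c_{X,X}^{\pm1})=\theta_X^{\pm1}d_X.
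\end{equation}
Let $S_{Y,X}$ be the trace of the monodromy $c_{X,Y}c_{Y,X}$. For simple $X$, the map $\chi_X(Y)=S_{Y,X}/d_X$ is a character of the fusion ring, and $\chi_X(Y^*)=\overline{\chi_X(Y)}$. We say that $Y$ {\it centralizes} $X$ if the monodromy is trivial. By unitarity this is equivalent to $\chi_X(Y)=d_Y$. In particular, if the monodromy of $Y$ and $X$ is a scalar, then $YY^*$ centralizes $X$. An object is {\it transparent} if it centralizes all objects.

The number $\dim\End(XX)=\dim\End(XX^*)$ is called the number of {\it channels} of $X$. Let $\D$ be the set of dimensions of nonzero objects in all unitary braided categories. Deligne products show that $\D$ is closed under sums and products.

\subsection{Small index} Put $\tau=2\cos(\pi/5)$.

\begin{lemma}\label{small} Let $X$ be a simple object.

(a) If $d_X^2\in\{2,3,4\}$, then $\gen{XX^*}$ is integral. For all other values $1<d_X<2$, the object $X$ has two channels.

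(b) Let $\K$ be a full rigid tensor subcategory, and let $Q$ be the largest subobject of $XX^*$ which lies in $\K$. Then $d_X/\sqrt{d_Q}\in J\cup[2,\infty)$.
\end{lemma}

$Proof.$ Part (a) is read off from the list of principal graphs of index at most 4, see \cite{GHJ}. In (b), $Q$ is a sub-Q-system of $XX^*$. It defines an intermediate subfactor, with indices $d_Q$ and $d_X^2/d_Q$, and Jones' theorem applies. \qed

\begin{lemma}\label{sigma} We have $\Sigma\cap[1,\sqrt5)=J$. If the sum or the product of two elements of $\Sigma$ is less than 3, it lies in $\Sigma$.
\end{lemma}

$Proof.$ The first claim holds because $\sqrt2\,\tau>t_7>\sqrt5$. If both factors of a product less than 3 are different from 1, they are less than $3/\sqrt2<\sqrt5$, and hence lie in $J$. The only sums less than 3 are $\sqrt2+\sqrt2$ and $1+2\cos(\pi/n)=t_{2n}$. \qed

\subsection{Bosons and fermions}\label{bosons} Let $\Ca$ have countably many simple objects, and let $\E$ be a full rigid tensor subcategory of transparent objects with trivial twist. By \cite{M1} there is a unitary braided category $\Ca/\E$, the de-equivariantization, and a braided functor $\Ca\to\Ca/\E$ whose image generates $\Ca/\E$. The objects of $\E$ become multiples of $\1$, and every simple object becomes a sum of simple objects of equal dimension. If $\E$ is generated by an invertible object $g$, the new morphism spaces are $\bigoplus_h\Hom(hA,B)$, where $h$ runs through the powers of $g$.

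Suppose $\E$ contains all transparent objects with trivial twist. Then the only transparent simple objects of $\Ca/\E$ are $\1$ and possibly one fermion. By a {\it fermion} we mean an invertible object of order 2 with twist $-1$.

We denote the simple objects of an Ising category by $\1,\psi,\sigma$. Here $\psi$ is a fermion, $\psi\sigma\cong\sigma$ and $d_\sigma=\sqrt2$.

\begin{lemma}\label{fixed} Let $g$ be invertible, and let $U$ be simple with $gU\cong U$.

(a) We have $\theta_g=\pm1$, and the monodromy of $g$ and $U$ equals $\theta_g$.

(b) If $g$ has prime order $p$ and $\theta_g=1$, then $U$ splits in $\gen U/\gen g$ into $p$ simple objects of dimension $d_U/p$.

(c) If $g$ has prime order and $\theta_g=-1$, then $g$ is a fermion, and $U\boxtimes\sigma$ splits in $\gen{U\boxtimes\sigma}/\gen{g\boxtimes\psi}$ into two simple objects of dimension $d_U/\sqrt2$.

(d) Any nonzero object which is fixed by an invertible object of order 2 has its dimension in $\sqrt2\,\D$.
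\end{lemma}

$Proof.$ The equality $\theta_{gU}=\theta_U$ shows that the monodromy is $\theta_g^{-1}$. So $g$ centralizes $UU^*$, which contains $g$. This gives $\theta_g^2=1$ and proves (a). In (b), the new endomorphism algebra of $U$ is a twisted group algebra of $\Z/p$, and hence is $\mathbb C^p$. In (c), the order $p$ is even since $1=\theta_{g^p}=\theta_g^{p^2}$, and we apply (b) to $g\boxtimes\psi$ and $U\boxtimes\sigma$. In (d), the simple summands are fixed or come in pairs of equal dimension. As $2\D\subset\sqrt2\,\D$, the claim follows from (b) and (c). \qed

\subsection{Local modules} Let $L$ be a connected commutative Q-system in a unitary braided category $\B$. The $L$-modules form a rigid $C^*$-tensor category, in which the dimension of a module is its dimension in $\B$ divided by $d_L$. The free module functor $I(Y)=LY$ is a tensor functor, and the local modules form a unitary braided category. See \cite{KO} and \cite{BKLR}. The next lemma is known, see \cite[Sections 3 and 4]{FFRS}.

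\begin{lemma}\label{local} The largest local submodule $N(Y)$ of $I(Y)$ has dimension $S_{L,Y}/d_L$. If $g$ is invertible and centralizes $L$, then $I(g)$ is local with twist $\theta_g$, and $I(g)\otimes_LN(Y)\cong N(gY)$.
\end{lemma}

$Proof.$ Normalize the multiplication $m$ of $L$ by $mm^*=1$. The projection of $LY$ onto $N(Y)$ is
$$(m\otimes1_Y)(1_L\otimes c_{Y,L}c_{L,Y})(m^*\otimes1_Y),$$
see \cite[Section 4]{KO} and \cite[Corollary 4.2]{FFRS}. The partial trace of $m^*m$ over the first factor is $1_L$. So this projection has trace $S_{L,Y}$ in $\B$. The second claim holds because tensoring with an invertible local module preserves locality. \qed

\section{Quantum group categories as factors}

\subsection{A list of categories} We write $G_k$ for the unitary modular category of the simply connected group $G$ at level $k$, see \cite{BK} and \cite{W3}. Let $\LL$ consist of
$$SU(2)_k\ \ (k=3\text{ or }k\geq5),\quad SU(3)_k\ \ (k\geq4),\quad SU(4)_4,\quad SU(4)_5,\quad Sp(4)_3,$$
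each with its standard or its reversed braiding. For $\M\in\LL$, let $V$ be the vector object and let $\M_0=\gen{VV^*}$. This is the centralizer of the group $Z$ of invertible objects, and $\dim\M=|Z|\dim\M_0$. It is not symmetric, as $d_V^2\notin\Z$. A {\it component} of a category $\Ca$ is a braided functor $\M_0\to\Ca$ with $\M\in\LL$. It need not be full.

For a simple object $\la$ of $\M$, let $s_\la$ be the order of its stabilizer in $Z$. We set
$$\delta_\la=\begin{cases}\sqrt2\,d_\la/s_\la&\text{if $\la$ is fixed by a fermion,}\\ d_\la/s_\la&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{table} Let $\la$ be non-invertible with $\delta_\la<3$. Then $\delta_\la\in\Sigma\setminus\{1\}$. More precisely, one of the following holds.

(a) $\delta_\la\in J\cdot J$, or $\delta_\la=t_n$ with $n\in\{7,8,12,14,18\}$.

(b) $s_\la=1$, $\delta_\la=t_n$, and up to duality and the action of $Z$, $\la$ is the spin 1 object of $SU(2)_{n-2}$ or the vector object of $SU(3)_{n-3}$.
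\end{lemma}

$Proof.$ We use Weyl's dimension formula with $[a]=\sin(a\pi/\ell)/\sin(\pi/\ell)$, where $\ell=N+k$ for $SU(N)_k$.

For $SU(2)_k$ the orbits of non-invertible objects have dimensions $[a]$, $2\leq a\leq\ell/2$. If $a<\ell/2$, then $s_\la=1$. Here $[2]\in J$ and $[3]=t_\ell$, and the only other value less than 3 is $[4]=t_{18}$ for $\ell=9$. If $a=\ell/2$, then $\ell\geq 8$, $s_\la=2$ and $d_\la=1/\sin(\pi/\ell)$. The generator of $Z$ is a fermion exactly when $4|\ell$. For $\ell=8,10,12,14,18$ we obtain $\delta_\la=2\cos(\pi/8),\tau,t_{12},t_7,t_{18}$, and otherwise $\delta_\la>3$.

For $SU(3)_k$ we have $d_\la=[a][b][c]/[2]$ with positive integers $a+b+c=\ell$, which $Z$ permutes cyclically. Up to order, the triples $(1,1,\ell-2)$ and $(1,2,\ell-3)$ give the invertible objects and case (b). As $\log\sin$ is concave, every other triple has dimension at least $[3][4]/[2]$, the value for $(1,3,\ell-4)$. This exceeds 3 for $\ell\geq8$. For $\ell=7$ the other dimensions are $t_{14}$ and $[2][3]>4$. A fixed point has $\delta_\la=[\ell/3]^3/(3[2])$. This equals $t_{18}$ for $\ell=9$ and exceeds 6 for $\ell\geq12$.

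For $SU(4)_k$ we have $d_\la=[a][b][c][e][a+b][b+c]/([2]^2[3])$ with $a+b+c+e=\ell$, and $Z$ again acts cyclically. For $\ell=8,9$ the free orbits have dimensions 1, $[4]$, or at least $[3][4]/[2]>3$. The value of $[4]$ is $\sqrt2\cdot2\cos(\pi/8)$ for $\ell=8$ and $t_{18}$ for $\ell=9$. The only other orbits are those of $(1,3,1,3)$ and $(2,2,2,2)$, for $\ell=8$. The element of order 2 in $Z$ then has twist 1, and both orbits have $\delta_\la=1+\sqrt2=t_8$.

For $Sp(4)_3$ we take $\ell=12$. Then $d_\la=[a-b][a+b][2a][2b]/([2][3][4])$ with $6>a>b>0$. The generator of $Z$ is a fermion and sends $(a,b)$ to $(6-b,6-a)$. The free orbits have dimensions 1, $1+\sqrt3=t_{12}$ and $2+\sqrt3$. The two fixed points have $\delta_\la=(1+\sqrt3)/\sqrt2=2\cos(\pi/12)$ and $\delta_\la=(3+\sqrt3)/\sqrt2>3$. \qed

\subsection{The factorization formula}

\begin{proposition}\label{factor} Let $X$ be simple, and let $F:\M_0\to\Ca=\gen X$ be a component. Then $d_X\in\delta_\la\D$ for some non-invertible simple object $\la$ of $\M$.
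\end{proposition}

$Proof.$ The complexified fusion ring of $\M$ is commutative and semisimple, and its characters are the $\chi_\la$. So the character $\chi_X\circ F$ of the fusion ring of $\M_0$ is the restriction of some $\chi_\la$. If $\la$ were invertible, $X$ would centralize $F(\M_0)$. As $X$ generates $\Ca$, the category $\M_0$ would be symmetric. Hence $\la$ is not invertible.

The sum $\bigoplus_aa^*\boxtimes a$ over the simple objects of $\M_0$ is a commutative Q-system in $\M_0^{\rm rev}\boxtimes\M_0$ \cite{LR}. Its image
$$L=\bigoplus_a a^*\boxtimes F(a)$$
in $\B=\M^{\rm rev}\boxtimes\Ca$ is connected, because only the term $a=\1$ can contain the unit. We have $d_L=\dim\M_0$. Let $N=N(\la^*\boxtimes X)$. By Lemma \ref{local},
$$d_N=\frac1{\dim\M_0}\sum_{a\in\M_0}\overline{S_{a,\la}}\,S_{F(a),X}=\frac{d_X}{d_\la\dim\M_0}\sum_{a\in\M_0}|S_{a,\la}|^2.$$
For simple $a$ in $\M$, the average of $S_{a,g\la}$ over $g\in Z$ is $S_{a,\la}$ if $a\in\M_0$, and 0 otherwise. By orthogonality of the columns of the $S$-matrix, the last sum equals $s_\la\dim\M/|Z|$. Therefore
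\begin{equation}\label{dimN}
d_N=s_\la d_X/d_\la.
\end{equation}
In particular $N\neq0$ and $d_N\in\D$. If a fermion $g\in Z$ fixes $\la$, then $g\boxtimes\1$ centralizes $L$, and $I(g\boxtimes\1)$ is a fermion which fixes $N$. In that case $d_N\in\sqrt2\,\D$ by Lemma \ref{fixed}(d). \qed

\section{Objects with two or three channels}

\subsection{Functors from skein categories}\label{skein} Let $\T$ be a linear ribbon category with $\End(\1)=\mathbb C$ and with an involution $*$. Suppose we have braided $*$-functors $G:\T\to\Ca$ and $H:\T\to\M_0$ which preserve traces. Each of them annihilates a morphism $f$ if and only if $\Tr(f^*f)=0$. If $H$ is full and its image generates $\M_0$, it follows that $G$ factors through a braided functor $\M_0\to\Ca$. We apply this to categories of tangles, where $*$ is given by reflection.

\subsection{Two channels}\label{hecke:sec} Let $U$ be simple with two channels. By Eq. \ref{trace}, $c_{U,U}$ is not a scalar. So it has two eigenvalues $\alpha q$ and $-\alpha q^{-1}$, and $\Tr$ gives a positive Markov trace on the Hecke algebras. If $q^2=1$, the monodromy is a scalar, and $\gen{UU^*}$ is symmetric.

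Otherwise we apply the theorem of Ocneanu and Wenzl \cite{W1}, see also \cite{FRS}. It says that we can choose $\alpha$ and $q$ such that
\begin{equation}\label{OW}
q=e^{\pi i/\ell},\qquad\theta_U=\alpha q^N,\qquad d_U=\frac{\sin(N\pi/\ell)}{\sin(\pi/\ell)}
\end{equation}
for integers $2\leq N\leq\ell-2$. Reversing the braiding replaces $N$ by $\ell-N$. So we may assume $N\leq k=\ell-N$.

\begin{proposition}\label{hecke} If $U$ is simple with two channels and $d_U<3$, then $\gen{UU^*}$ is integral or has a component.
\end{proposition}

$Proof.$ We may assume Eq. \ref{OW}. The bound $d_U<3$ leaves $N=2$, $N=3$ and $(N,k)=(4,4),(4,5)$. For $(N,k)=(2,2),(2,4),(3,3)$ the category $\gen{UU^*}$ is integral by Lemma \ref{small}(a). In the other cases $\M=SU(N)_k$ belongs to $\LL$.

The morphism $\alpha^{-1}c_{U,U}$ and the duality morphisms of $U$ satisfy the HOMFLY relations with parameters $q$ and $q^N$. Let $\T$ be the full subcategory of the HOMFLY skein category whose objects have equally many upward and downward strands. The powers of $\alpha$ cancel in the braiding of two such objects. So we obtain a braided functor $\T\to\gen{UU^*}$. The vector object $V$ gives a functor $\T\to\M_0$ in the same way. It is full because the Hecke algebra maps onto $\End(V^{\otimes n})$. Now apply Section \ref{skein}. \qed

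\subsection{Three channels} The relation between the following situation and the Birman-Murakami-Wenzl algebras goes back to \cite{L1} and \cite{W2}, and the positive traces on these algebras were studied in \cite{W2}. We derive the parameters directly in the range which we need.

\begin{proposition}\label{bmw} Let $U$ be simple with three channels and with dimension $2.4<u<3$. Assume that $UU$ has an invertible summand, and that no object of $\gen U$ has dimension strictly between 1 and 2. Then $\gen{UU^*}$ has a component.
\end{proposition}

The proof occupies the rest of this section. We first make $U$ self-dual. Let $g\subset UU$ be invertible. Let $y$ generate the category of $\Z$-graded Hilbert spaces, braided by $c_{y,y}=\beta$, where $\beta^4=\theta_g^{-1}$. Put $U'=U\boxtimes y$ and $g'=g\boxtimes y^2$. Then $\theta_{g'}=1$ and $g'U'^*\cong U'$, so $g'$ centralizes $U'$. The image of $U'$ in $\gen{U'}/\gen{g'}$ is self-dual. This construction does not change morphisms between tensor words of equal degree. So it preserves $\gen{UU^*}$ and the algebras $\End(U^{\otimes n})$ with their traces. We may therefore assume $U\cong U^*$. By changing $\beta$ we can still multiply $c=c_{U,U}$ by any power of $i$.

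Choose $\cup:\1\to UU$ and $\cap:UU\to\1$ which satisfy both zigzag relations, with $\cup^*=\ve\cap$. Here $\ve=\pm1$ is the Frobenius-Schur indicator, and $\cap\circ\cup=\ve u$. Put $e=\cup\circ\cap$ and define $r$ by $ce=r^{-1}e$. If $c$ were a scalar on the complement of $\1$ in $UU$, Eq. \ref{trace} would give $u\geq u^2-2$, that is, $u\leq2$. So $1,e,c$ is a basis of $\End(UU)$.

We now argue as in \cite{MPS1}. Rotation by a right angle exchanges $1$ with $e$ and $c$ with $c^{-1}$. It is an involution, and one of its eigenspaces is a line. Hence $c-\eta c^{-1}$ is a multiple of $1-\eta e$ for some sign $\eta$. The two eigenvalues of $c$ on the complement of $\1$ then have product $-\eta$. Multiplying $c$ by $i$ if necessary, we may assume $\eta=1$. So we have the Dubrovnik relation
\begin{equation}\label{dubrovnik}
c-c^{-1}=(q-q^{-1})(1-e),\qquad |q|=|r|=1.
\end{equation}
Here $q^2\neq1$, since otherwise $\gen U$ would be symmetric and $u$ an integer.

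Replacing $c$ by $-c$ if necessary, we can take $q=e^{i\vp}$ with $0<\vp\leq\pi/2$. For real $a$ put $q^a=e^{ia\vp}$ and $[a]=\sin(a\vp)/\sin\vp$. Write $r=\ve q^m$ with $m$ real. Multiplying Eq. \ref{dubrovnik} by $e$ gives
$$u=[m]+\ve.$$
Thus $[m]>1$, and we can take $0<m\vp<\pi$. The element $-c^{-1}$ satisfies the same relations with $m$ replaced by
$$m'=\pi/\vp-m.$$
As $\LL$ is closed under reversal of the braiding, we may assume $m\vp\leq\pi/2$. Then $m>1$, and $[a]$ is increasing for $0\leq a\leq m$.

\subsection{Getting the eigenvalues from positivity} Let $c_k$ and $e_k$ act on the $k$-th and $(k+1)$-st factors. The antisymmetrizers are given by $a_1=1$ and
$$a_{k+1}=\frac1{[k+1]}\,a_k\Big(q^k-[k]c_k-\frac{q^k-q^{-k}}{1+rq^{1-2k}}\,e_k\Big)a_k.$$
They are idempotents as long as the denominators are nonzero, see \cite{HS} and \cite{TW}. So $D_k=\Tr(a_k)$ is the dimension of an object, and it is 0 or at least 1. Closing the last strand of $1$, $c_k$ and $e_k$ gives the factors $\ve u$, $r$ and 1. The partial trace is $\ve$ times this closure. We obtain
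\begin{equation}\label{ratio}
D_{k+1}=D_k\,\frac{[m+1-k]}{[k+1]}\,\frac{h((m-1-2k)\vp/2)}{h((m+1-2k)\vp/2)},
\end{equation}
where $h=\cos$ for $\ve=1$ and $h=\sin$ for $\ve=-1$. The denominators in Eq. \ref{ratio} vanish exactly when those in the recursion do. Equivalently,
$$D_k=b_k+\ve b_{k-1},\qquad b_k=\frac{[m][m-1]\cdots[m-k+1]}{[1][2]\cdots[k]}.$$
The antisymmetrizers for $-c^{-1}$ have traces $D_k'$, which are given by the same formulas with $m'$ in place of $m$.

\begin{lemma}\label{orth} If $\ve=1$, then $r=q^2$ and $q=e^{2\pi i/\ell}$ for an integer $\ell\geq8$.
\end{lemma}

$Proof.$ We have $1.4<[m]<2$. The lower bound gives $\vp<\pi/3$. If $m\geq3$, then $\vp\leq\pi/6$ and $[m]\geq[3]\geq2$. So $1<m<3$.

Suppose $m<2$. Then $a_3$ is defined and $D_3=b_2(1-[2-m]/[3])$. We have $0<b_2<1$, since $[m][m-1]$ is a positive multiple of $\cos\vp-\cos((2m-1)\vp)$, which increases for $1\leq m\leq2$. Hence $D_3<1$, so $D_3=0$ and $[2-m]=[3]$. This means $(5-m)\vp=\pi$, and therefore $u=1-[5]$. But $[5]=z^2+z-1\geq-5/4$, where $z=2\cos2\vp$. This contradicts $u>2.4$.

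Suppose $m>2$. Then $\vp<\pi/4$, $a_4$ is defined, and $D_4=b_3(1-[3-m]/[4])$. As $1<[m-1]<[2]$, we have
$$0<b_3=\frac{[m-1]([m-1]^2-1)}{[2]([2]^2-1)}<1.$$
So $D_4=0$, which means $(7-m)\vp=\pi$. From $2\vp<m\vp\leq\pi/2$ we get $\pi/5<\vp\leq3\pi/14$. It follows that
$$1<b_2<D_3=[m]\,\frac{[m-1]}{[2]}\Big(1+\frac{[m-2]}{[3]}\Big)\leq\frac1{\sin\frac\pi5}\cdot\frac{\sin\frac{2\pi}7}{\sin\frac{2\pi}5}\Big(1+\frac{\sin\frac\pi{14}}{\sin\frac{9\pi}{14}}\Big)<1.8.$$
This is excluded by the last assumption of Proposition \ref{bmw}.

Hence $m=2$ and $\vp\leq\pi/4$. Eq. \ref{ratio} for $m'$ gives $D_k'=\sin((2k+1)\vp/2)/\sin(\vp/2)$. If $2\pi/\vp$ were not an integer, $D_k'$ would be defined and negative for the least $k$ with $(2k+1)\vp>2\pi$. \qed

\begin{lemma}\label{symp} If $\ve=-1$, then $r=-q^5$ and $q=e^{\pi i/12}$.
\end{lemma}

$Proof.$ We have $3.4<[m]<4$, so $m>3$. If $m\geq7$, then $\vp\leq\pi/14$ and $[m]\geq[7]\geq1/\sin(\pi/14)>4$. By Eq. \ref{ratio}, $D_3<0$ for $3<m<5$, and $D_4<0$ for $5<m<7$. So $m=5$ and $\vp\leq\pi/10$.

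The function $u=[5]-1$ decreases with $\vp$. It exceeds 3 at $\pi/14$ and equals $\sqrt5$ at $\pi/10$. Hence $\pi/14<\vp<\pi/10$. Eq. \ref{ratio} for $m'$ reads
$$D'_{k+1}=D'_k\,\frac{[k+4]}{[k+1]}\,\frac{\cos((k+3)\vp)}{\cos((k+2)\vp)}.$$
So $D_4'<0$ if $\vp>\pi/12$, and $D_5'<0$ if $\vp<\pi/12$. \qed

\subsection{Proof of Proposition \ref{bmw}} Let $\T$ be the full subcategory of the Dubrovnik skein category with parameters $q,r$ whose objects have an even number of strands. By Eq. \ref{dubrovnik} we have a braided functor $\T\to\gen{UU^*}$. By Section \ref{skein}, it remains to find a full functor from $\T$ to some $\M_0$ whose image generates $\M_0$.

The parameters in Lemma \ref{symp} are those of the vector object $V$ of $Sp(4)_3$. The Birman-Murakami-Wenzl algebra maps onto $\End(V^{\otimes n})$, see \cite{W2} and \cite{TW}. So the functor defined by $V$ is full.

The parameters in Lemma \ref{orth} are those of the spin 1 object $W$ of $SU(2)_{\ell-2}$, and $WW$ generates $\M_0$. Morphisms between tensor powers of $W$ are spanned by planar trivalent graphs, see \cite{MPS2}. A graph with an even number of boundary points has an even number of vertices. Using the braiding, we can move the vertices together in pairs. Each pair then becomes a multiple of the projection onto $\1\subset W^{\otimes3}$. This projection is $a_3$, since $c_1$ and $c_2$ act on its range by $-q^{-1}$ and $D_3=1$. So every such graph is a linear combination of tangles, and the functor defined by $W$ is full. \qed

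\section{Existence of a component}

\subsection{Statement and first reductions} Throughout this section $X$ is a simple object whose dimension $d$ satisfies
\begin{equation}\label{standing}
2<d<3,\qquad d\notin\sqrt2\,\D,\qquad d\notin\{\sqrt5,\sqrt7,\sqrt3\,\tau\}.
\end{equation}
Let $\Ca=\gen X/\E$, where $\E$ consists of all transparent objects of $\gen X$ with trivial twist. The image of $X$ is simple, for otherwise $d\in2\D\subset\sqrt2\,\D$. We denote it by $X$ again. It generates $\Ca$.

\begin{theorem}\label{exists} The category $\Ca$ has a component.
\end{theorem}

The first lemma uses an intermediate subfactor, in the way this is done for small index in \cite[Section 5]{MS}.

\begin{lemma}\label{nointegral} If $Y\neq\1$ is a simple summand of $XX^*$, then $\gen Y$ is not integral.
\end{lemma}

$Proof.$ Suppose it is, and let $Q$ be as in Lemma \ref{small}(b) for $\K=\gen Y$. Then $d_Q\geq2$ is an integer. If $d_Q=2$, then $Y$ is invertible of order 2 and fixes $X$. So $d\in\sqrt2\,\D$ by Lemma \ref{fixed}(d). If $d_Q\geq3$, then $d^2/d_Q<3$, and hence $d^2/d_Q\in\{1,2,\tau^2\}$. So $d^2\in\{5,6,7,8,3\tau^2\}$. All these cases contradict (\ref{standing}). \qed

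\begin{lemma}\label{noadjoint} If $U$ is a simple object of $\Ca$ and $\gen{UU^*}$ is integral, then $U$ is invertible. In particular, all simple objects of an integral subcategory of $\Ca$ are invertible.
\end{lemma}

$Proof.$ By Lemma \ref{nointegral}, the space $\End(UX)\cong\Hom(U^*U,XX^*)$ is one-dimensional. So the monodromy of $U$ and $X$ is a scalar, and $UU^*$ centralizes $X$. Hence $UU^*$ is transparent. If $U$ is not invertible, Section \ref{bosons} shows that $UU^*$ contains a transparent fermion. This fermion fixes $U$, which contradicts Lemma \ref{fixed}(a). \qed

\subsection{Objects of almost minimal dimension} We assume from now on that $\Ca$ has no component. By Proposition \ref{hecke} and Lemmas \ref{small}(a) and \ref{noadjoint}, every non-invertible simple object of $\Ca$ has at least three channels and has dimension greater than 2. Let $\mu$ be the infimum of these dimensions. Then $2\leq\mu\leq d<3$, so $\mu^2<3\mu$. We can therefore choose a non-invertible simple object $U$ whose dimension $u$ satisfies
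\begin{equation}\label{choice}
u^2<3\mu,\qquad u<\mu+0.01.
\end{equation}
In particular $2<u<3$.

\begin{lemma}\label{free} The only invertible summand of $UU^*$ is $\1$.
\end{lemma}

$Proof.$ The invertible summands of $UU^*$ form the stabilizer of $U$, which is a finite group. Suppose it contains an element $g$ of prime order $p$. Let $\B$ be the de-equivariantization in Lemma \ref{fixed}(b) or (c), according to the sign of $\theta_g$. In both cases $\gen{UU^*}$ maps to $\B$. We claim that $\B$ is generated by two simple objects $U_1,U_2$ such that each $U_iU_i^*$ is a sum of invertible objects.

If $\theta_g=1$, then $u/p\in J$ forces $p=2$ and $u/2=\sqrt2$. The two summands of $U$ have the required property.

If $\theta_g=-1$, let $U_1,U_2$ be the summands of $U\boxtimes\sigma$. By the description of morphisms in Section \ref{bosons}, the functor $\gen{UU^*}\to\B$ is fully faithful. In $\B$ the objects $g\boxtimes\1$ and $\1\boxtimes\psi$ are isomorphic. So $(U\boxtimes\sigma)(U\boxtimes\sigma)^*$ is a sum of two copies of $UU^*$, and we can regard $U_iU_i^*$ as an object of $\Ca$. If $U_i$ has two channels, then $\gen{U_iU_i^*}$ is integral by Proposition \ref{hecke}, and the claim follows from Lemma \ref{noadjoint}. Otherwise $U_iU_i^*$ has at least three simple summands. Each has dimension at most $u^2/2-2<\mu$, and hence is invertible. This proves the claim.

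Let $A$ be a simple object of $\B$. As the fusion rules are commutative, $AA^*$ is a subobject of a product of the $U_iU_i^*$. So it is a sum of invertible objects, and $d_A^2\in\Z$. In particular $u^2\in\Z$. The dimension of $(UU^*)^{\otimes n}$ is thus an integer which is a sum of numbers $d_A$. A sum of square roots of positive integers is rational only if each term is. So all simple summands of $(UU^*)^{\otimes n}$ in $\B$ have integer dimension. Hence $\gen{UU^*}$ is integral, contrary to Lemma \ref{noadjoint}. \qed

\subsection{Proof of Theorem \ref{exists}} By Lemma \ref{free} and (\ref{choice}), $UU^*$ has at most two simple summands besides $\1$, counted with multiplicity. As $U$ has at least three channels,
$$UU^*\cong\1\oplus Y_1\oplus Y_2$$
with $Y_1,Y_2$ simple and non-invertible. Therefore $u^2\geq1+2\mu>2u+0.98$, which gives $u>2.4$.

The algebra $\End(UU)$ has dimension 3 or 5. So $UU$ has at least three simple summands. As $u^2<3\mu$, one of them is an invertible object $g$. Then $U\cong gU^*$, and $UU\cong g\oplus gY_1\oplus gY_2$.

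Suppose $Y_1\cong Y_2$. The square of $c_{U,U}$ is a scalar on each isotypic component. So the two eigenvalues of $c_{U,U}$ on $gY_1\oplus gY_2$ are equal or opposite. Eq. \ref{trace} gives $u\geq u^2-2$ in the first case and $u=1$ in the second. Both contradict $u>2$.

Hence $U$ has three channels, and it satisfies all assumptions of Proposition \ref{bmw}. So $\Ca$ has a component, contrary to our assumption. \qed

\section{Classification of dimensions less than 3}

\subsection{The list of dimensions}

\begin{theorem}\label{main} We have $\D\cap[1,3)=\Sigma$. Every element of $\Sigma$ is the dimension of a simple object in a unitary modular category.
\end{theorem}

$Proof.$ The spin $1/2$ and spin 1 objects of $SU(2)_{n-2}$ have dimensions $2\cos(\pi/n)$ and $t_n$, and $t_6=2$. Deligne products give $J\cdot J$. The spinor objects of $Spin(5)_2$ and $Spin(7)_2$ have dimensions $\sqrt5$ and $\sqrt7$. This proves the second claim.

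Conversely, let $X$ be an object of dimension $d<3$. By Jones' theorem we may assume $d>2$. We claim that
\begin{equation}\label{descent}
d=\delta d'\qquad\text{with }\delta\in\Sigma\setminus\{1\}\text{ and }d'\in\D.
\end{equation}
If $X$ is not simple, then $d$ is a sum of two elements of $J$, and we take $\delta=d$ by Lemma \ref{sigma}. If $X$ is simple and (\ref{standing}) fails, we take $\delta=\sqrt2$ or $\delta=d$. In the remaining case the claim follows from Theorem \ref{exists}, Proposition \ref{factor} and Lemma \ref{table}.

In (\ref{descent}) we have $d'\leq d/\sqrt2$. So after at most two applications of (\ref{descent}) the remaining factor is at most 2, and hence lies in $J$. Thus $d$ is a product of elements of $\Sigma$, and $d\in\Sigma$ by Lemma \ref{sigma}. \qed

\subsection{Getting the statistics from the dimension} For a braid $b$ on $j$ strands, let $\rho_X(b)\in\End(X^{\otimes j})$ be its image and let $w(b)$ be its exponent sum.

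\begin{theorem}\label{statistics} Let $X$ be a simple object of dimension $t_n$, where $n\geq9$ and $n\neq10,12,14,18$. Then there is a scalar $\alpha$ of modulus 1 such that
$$\Tr\,\rho_X(b)=\alpha^{w(b)}\,\Tr\,\rho_Y(b)\qquad\text{for all braids }b,$$
where $Y$ is the vector object of $SU(3)_{n-3}$ or the spin 1 object of $SU(2)_{n-2}$, with the standard or the reversed braiding.
\end{theorem}

$Proof.$ We first show that $t_n\notin J\cdot J\cup\{\sqrt5,\sqrt7\}$. An element of $J\cdot J$ between 2 and 3 lies in $\sqrt2J$, or equals $\tau^2=t_{10}$, or equals $2\tau\cos(\pi/j)$ with $j=6,7,8$. The last three numbers, as well as $\sqrt5$ and $\sqrt7$, have a Galois conjugate less than $-1$, while $t_n$ does not. If $t_n\in\sqrt2J$, then $\sqrt2$ divides the algebraic integer $\zeta(1-\zeta)t_n=1-\zeta^3$, where $\zeta=e^{2\pi i/n}$. Taking norms, we see that $\zeta^3$ has order 2 or 4. So $n|12$, which is excluded.

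By Theorem \ref{main} and Lemma \ref{sigma}, $t_n$ is therefore not a product of two elements of $\D\setminus\{1\}$. In particular (\ref{standing}) holds. We may work in the category $\Ca$ of Section 4, since passing to it preserves traces. Let $F:\M_0\to\Ca$ be a component, and keep the notation from the proof of Proposition \ref{factor}. We must have $\delta_\la=t_n$. So we are in case (b) of Lemma \ref{table}, and $N$ is invertible by Eq. \ref{dimN}.

The functor $I$ is fully faithful on $\1\boxtimes\Ca$. We also have $I(a\boxtimes\1)\cong I(\1\boxtimes F(a))$ for simple $a$ in $\M_0$. Indeed, before applying $F$ both modules are simple, and there is a nonzero morphism between them by Frobenius reciprocity. The inclusion $N\subset I(\la^*\boxtimes X)$ gives a nonzero morphism from $I(\la\boxtimes\1)\otimes_LN$ to the simple module $I(\1\boxtimes X)$. As the dimensions agree,
\begin{equation}\label{iso}
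I(\1\boxtimes X)\cong I(\la\boxtimes\1)\otimes_LN.
\end{equation}

Let $\M=SU(2)_{n-2}$. The action of $Z$ does not change the restriction of $\chi_\la$ to $\M_0$, so we can take for $\la$ the spin 1 object $W\in\M_0$. Then $N\subset I(\1\boxtimes F(W)X)$. Hence $N=I(\1\boxtimes g)$ for an invertible object $g$ of $\Ca$, and $X\cong F(W)g$. Tensoring with $g$ multiplies the braiding by a scalar, which proves the claim.

Let $\M=SU(3)_{n-3}$. Multiplying Eq. \ref{iso} by its dual gives $XX^*\cong F(\la\la^*)=\1\oplus F(A)$, where $A$ is the adjoint object. If $a\in\M_0$ is simple and $F(a)$ contains $\1$, then $a$ centralizes $\M_0$, and hence lies in $Z$. No nontrivial element of $Z$ fixes $A$. So $F(AA^*)$ contains $\1$ only once, and $F(A)$ is simple. Thus $X$ has two channels. As $t_n^2\notin\Z$, Eq. \ref{OW} applies, with $N\leq\ell/2$ after a possible reversal of the braiding. The two dimensions less than 3 with $N=4$ are $t_{18}$ and an element of $J\cdot J$. So $N=3$ and $\ell=n$. The HOMFLY relations now determine all the traces. \qed

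\subsection{Concluding remarks} 1. Theorem \ref{main} applies to the statistical dimensions of the superselection sectors in \cite{FRS} and \cite{L1}. Between 4 and 6 it gives back Rehren's four index values, namely $5$, $t_7^2$, $3+\sqrt5$ and $3+2\sqrt2$.

2. The bound 3 is needed for the inequality $u^2<3\mu$ in (\ref{choice}). Beyond it, an object of minimal dimension may have three channels, none of them invertible. Its braiding then satisfies a general cubic relation, and the arguments of Section 3 do not apply. We make no claim about that range, or about categories which are not unitary.

\end{document}
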